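\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\wt}{\widetilde}

\title[Complexity of Dehn fillings and graph manifolds]{The triangulation complexity of Dehn fillings\\ and graph manifolds in higher dimensions}
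\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension at least four, we determine up to a bounded factor the triangulation complexity of the closed manifolds obtained from hyperbolic manifolds by gluing toral cusps and by long Dehn fillings. The factor depends only on the dimension and on a lower bound for the lengths of closed geodesics. We do the same for the irreducible graph manifolds built from any finite list of pieces.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

By a triangulation of a closed smooth $n$-manifold $M$ we mean a way of building its underlying PL manifold from $n$-simplices, by pairing facets affinely. The least number of simplices needed is the \emph{triangulation complexity} $\Delta(M)$. In dimension three, Lackenby and Purcell found $\Delta(M)$ up to a universal factor for elliptic and sol manifolds \cite{LP:Elliptic}, and up to a factor depending on the genus of the fibre for hyperbolic mapping tori \cite{LP:Fibred}. Jackson treated Seifert fibred spaces with boundary \cite{Jackson}, and there are exact values for certain families \cite{JRT, HobkirkSpreer}. A lesson of this work is that twisting along a torus costs simplices, although simplicial volume cannot see it.

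Much less is known in higher dimensions. The standard lower bounds come from homology, from simplicial volume \cite{Gromov} and, in odd dimensions, from Cheeger--Gromov invariants \cite{LimWeinberger, ChaLim}; see \cite{SpreerTobin} for simply connected 4-manifolds. These can all miss twisting entirely. For instance, Ratcliffe and Tschantz \cite{RatcliffeTschantz} obtained infinitely many homology 4-spheres by Dehn filling one hyperbolic manifold, and such fillings have bounded simplicial volume \cite{FM:Volume}. In this paper we compute the cost of twisting for two basic classes of aspherical manifolds, in every dimension $n \geq 4$.

The first class is built from a complete finite-volume hyperbolic $n$-manifold $N$, possibly disconnected, whose cusp cross-sections are tori. Truncate each cusp along the horospherical torus whose shortest closed geodesic has length $\mu$. Here $\mu$ is a small constant depending only on $n$, which is fixed in Section~\ref{Sec:Assemblies} together with a universal constant $L$. Two of the resulting flat boundary tori can be glued by an affine diffeomorphism $\phi$, and we write $\lambda(\phi) \geq 1$ for its bilipschitz constant. Alternatively, a boundary torus $Y$ can be \emph{Dehn filled} along a primitive class $r \in H_1(Y;\ZZ)$, by affinely attaching $D^2 \times T^{n-2}$ with meridian $r$. We write $|r|$ for the flat length of $r$.

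\begin{theorem}\label{Thm:Hyperbolic}
Let $n \geq 4$ and $\epsilon > 0$. Let $N$ be a finite-volume hyperbolic $n$-manifold with toral cusps and no closed geodesic shorter than $\epsilon$. Let $M$ be a closed connected manifold obtained by gluing some cusps of $N$ in pairs by affine maps $\phi_i$, and filling the others along slopes $r_j$ with $|r_j| \geq L$. Then $\Delta(M)$ lies between $c$ and $C$ times
\[ \vol(N) + \sum_i \log \lambda(\phi_i) + \sum_j \log |r_j|, \]
where $c > 0$ depends only on $n$, and $C$ depends only on $n$ and $\epsilon$.
\end{theorem}

The constants do not depend on $N$ or on its number of cusps. The theorem applies to the Einstein manifolds constructed by Anderson \cite{Anderson} and Bamler \cite{Bamler}, which are long Dehn fillings. It also shows that the $k$th power of a Dehn twist along a cusp torus costs about $\log k$ simplices. By contrast, $\Delta(L(k,1))$ grows linearly with $k$.

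The second class consists of the graph manifolds of Frigerio, Lafont and Sisto \cite{FLS}. A \emph{piece} is a product $V = \Nbar \times T^d$, where $\Nbar$ is a truncated connected non-compact hyperbolic manifold as above, of dimension $n - d \geq 2$. A \emph{graph manifold} is a closed connected manifold obtained by affinely pairing the boundary tori of finitely many pieces. It is \emph{irreducible} if, in each gluing torus $T$, the subgroups of $H_1(T;\ZZ)$ given by the torus factors on the two sides intersect trivially.

We need two numerical invariants. For a boundary torus $Y$ of a piece and $w \in H_1(Y;\RR)$, the \emph{horizontal length} $|w|_Y$ is the flat length of the projection of $w$ to $\partial \Nbar$. If $T$ comes from gluing $Y$ to $Y'$, irreducibility says that
\[ \|w\|_T = \bigl( |w|_Y^2 + |w|_{Y'}^2 \bigr)^{1/2} \]
is a Euclidean norm on $H_1(T;\RR)$. Let $h(T)$ be the covolume of $H_1(T;\ZZ)$ in this norm. For a piece $V$, give $H_1(\partial V;\RR)$ the orthogonal sum of these norms. Let $h(V)$ be the covolume, in its own span, of the lattice
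\[ K_V = \ker \bigl( H_1(\partial V;\ZZ) \to H_1(V;\QQ) \bigr). \]
Both numbers are computed from the gluing matrices by linear algebra. They play the roles of the fibre intersection numbers and Euler numbers of a graph 3-manifold. Write $\log^+ x = \max\{0, \log x\}$.

\begin{theorem}\label{Thm:Graph}
Let $n \geq 4$, and let $\calP$ be a finite list of $n$-dimensional pieces. Let $M$ be an irreducible graph manifold built from $p$ copies of members of $\calP$. Then, up to a factor depending only on $\calP$, the complexity $\Delta(M)$ equals
\[ p + \sum_T \log^+ h(T) + \sum_V \log^+ h(V), \]
where $T$ runs over the gluing tori and $V$ over the pieces.
\end{theorem}

The lower bound here uses only the fundamental group. Let $\ell(G)$ be the least number of triangles in a finite simplicial complex with fundamental group $G$.

\begin{corollary}\label{Cor:Group}
For $M$ as in Theorem~\ref{Thm:Graph}, the ratio $\Delta(M)/\ell(\pi_1 M)$ lies between positive constants depending only on $\calP$.
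\end{corollary}

Nothing like this holds for lens spaces, since $\ell(\ZZ/k) = O(\log k)$.

The upper bounds rest on the theorem of Lubotzky, Mozes and Raghunathan \cite{LMR} on short words in $\mathrm{SL}(k,\ZZ)$ for $k \geq 3$. This is the only use of the hypothesis $n \geq 4$. The main work is in the lower bounds, where the contributions of all the tori must add up. We straighten the triangulation in a negatively curved space in which every torus has been coned off. A triangle may pass near a huge number of cone points, but it passes near at most one with all three sides. The other encounters contribute essentially a totally unimodular matrix, and so cannot create large homology classes.

Several of the ingredients are borrowed. Straightening is due to Thurston and Gromov \cite{Gromov}. Its use on presentation complexes is due to Cooper \cite{Cooper}, and was developed for the thin parts of hyperbolic 3-manifolds by White \cite{White}, who bounded homology classes by determinants, and by Delzant and Potyagailo \cite{DelzantPotyagailo}. The coning construction adapts that of Mosher and Sageev \cite{MosherSageev} and Fujiwara and Manning \cite{FM:CAT}.

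The results have definite limits. They give no exact values. We do not treat non-toral cusps or reducible graph manifolds, and we make no attempt to remove $\epsilon$ from the upper bound in Theorem~\ref{Thm:Hyperbolic}.

Section~\ref{Sec:Assemblies} fixes constants and sets up a class of manifolds containing both families. Section~\ref{Sec:Lattices} gives two lemmas on integer matrices. In Section~\ref{Sec:Metrics} we build the metrics used for the upper bounds. Sections~\ref{Sec:Cone} and~\ref{Sec:Straight} construct the negatively curved space and straighten complexes in it. Section~\ref{Sec:Cycles} proves the central estimate, Theorem~\ref{Thm:Lower}. The two main theorems are deduced in Sections~\ref{Sec:Hyperbolic} and~\ref{Sec:Graph}.

\section{Assemblies}\label{Sec:Assemblies}

Throughout, $n \geq 4$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $n$ and may change from line to line.

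We first fix a warping function. Let $\chi \colon \RR \to [0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Set
\[ b(t) = \tfrac12 \bigl( e^t - \chi(t-\rho) e^{-t} \bigr). \]
Then $b(t) = \sinh t$ for $t \leq \rho - 2$, and $b(t) = e^t/2$ for $t \geq \rho - 1$. In between, $b'' - b = O(e^{-\rho})$. Fix $\rho \geq 3$ so that $b'' \geq b/4$ on $[0,\infty)$, and put $L = 2\pi b(\rho)$. Note that $L > 2\pi$.

\begin{lemma}\label{Lem:Centre}
There is a universal constant $R$ with the following property. Every geodesic triangle in a $\CAT(-1/4)$ space has a point $o$, its \emph{centre}, such that any convex set meeting all three sides has a point within distance $R$ of $o$.
\end{lemma}

\begin{proof}
The space is $\delta$-hyperbolic for a universal $\delta$. So the triangle maps onto a tripod, changing distances by $O(\delta)$; see \cite[III.H.1]{BH}. Let $o$ map to the branch point. Take a point of the convex set on each side. Each open leg of the tripod is missed by one side, so the three images do not lie in one open leg. Hence two of the points, say $x$ and $y$, satisfy $d(x,o) + d(o,y) \leq d(x,y) + O(\delta)$. The geodesic from $x$ to $y$ then passes within $O(\delta)$ of $o$.
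\end{proof}

The \emph{systole} of a lattice, or of a flat torus, is the length of a shortest non-zero lattice vector. Let $N$ be a finite-volume hyperbolic manifold with toral cusps, of dimension between $2$ and $n$. By the Margulis lemma, there is $\mu_0 = \mu_0(n) \leq 1$ such that the horospherical tori of systole $\mu_0$ bound disjoint embedded cusp neighbourhoods. Put $\mu = \mu_0 e^{-R-2}$, and let $\Nbar$ be $N$ truncated along the tori of systole $\mu$. Then, in any cover of $\Nbar$, distinct boundary components are more than $2R+2$ apart.

The \emph{collar} of a boundary torus of $\Nbar$ is its closed 1-neighbourhood in $\Nbar$. Collars are embedded and disjoint. The volume of a collar is at least that of its torus, and at least that of the removed cusp. Hence
\begin{equation}\label{Eqn:Volumes}
\vol(\partial \Nbar) \leq \vol(\Nbar) \leq \vol(N) \leq 2 \vol(\Nbar).
\end{equation}
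Collars in a piece $\Nbar \times T^d$ are defined by taking the product with $T^d$.

\begin{definition}
An \emph{assembly} is a closed connected $n$-manifold $M$ obtained from finitely many pieces by affinely attaching
\begin{enumerate}
\item \emph{necks} $T \times [0,1]$, each joining two boundary tori, and
\item \emph{solid tori} $D^2 \times T^{n-2}$, each filling a boundary torus of a piece with $d = 0$ along a slope of length at least $L$.
\end{enumerate}
We require the irreducibility condition at each neck. A \emph{block} is a piece together with the solid tori attached to it.
\end{definition}

The manifolds in both main theorems are assemblies. For each neck, the lattice $H_1(T;\ZZ)$ has systole at least $\mu$ in the norm $\| \cdot \|_T$, because a non-zero class has non-zero projection on at least one side.

\begin{lemma}\label{Lem:Aspherical}
An assembly $M$ is aspherical. Its blocks, necks and solid tori are aspherical and $\pi_1$-injective.
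\end{lemma}

\begin{proof}
We use the $2\pi$ theorem in all dimensions \cite{Schroeder, Anderson, FM:CAT}. It says that filling disjoint toral cusps along slopes longer than $2\pi$ gives a complete non-positively curved manifold, hyperbolic outside the solid tori, in which the tori $\{0\} \times T^{n-2}$ are totally geodesic. These tori and the remaining cusps are locally convex, hence $\pi_1$-injective. So each block is aspherical, with $\pi_1$-injective solid tori and boundary components. For blocks with $d > 0$ this is clear. Thus $M$ is a graph of aspherical spaces with $\pi_1$-injective attaching maps, and the lemma follows.
\end{proof}

\section{Lattices and integer matrices}\label{Sec:Lattices}

We use Minkowski's reduction theory in the following form. A lattice of rank $s$ has a basis for which the product of the lengths is at most $C(s)$ times the covolume. Its norm is then $C(s)$-bilipschitz to the norm in which these vectors have the same lengths and are orthogonal. We call such a basis \emph{reduced}.

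\begin{lemma}\label{Lem:Small}
For each $s$ there is $C = C(s)$ such that the following hold for $H \geq 2$.
\begin{enumerate}
\item A lattice of rank at most $s$, covolume at most $H$ and systole at least $1/H$ has a basis in which its norm is $H^C$-bilipschitz to the standard norm.
\item Let $A \colon \ZZ^{a} \to \ZZ^{a'}$ be surjective, with $a \leq s$ and with entries of modulus at most $H$. Then $\ker A$ has a basis, and $A$ has an integral right inverse, with entries of modulus at most $H^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a reduced basis. For (2), the kernel has covolume $\det(AA^{\mathsf T})^{1/2}$, so (1) gives the basis. By Cramer's rule, $Ax = e_i$ has a real solution of size at most $H^C$. It also has an integer solution. Adding an element of $\ker A$ brings the latter within $H^C$ of the former.
\end{proof}

The point of the next lemma is that the bound does not involve the size of the matrix.

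\begin{lemma}\label{Lem:Kernel}
Let $A$ be a matrix in which each column is a sum of at most three vectors of the form $\pm e_i$. Suppose that at most $k$ columns need three terms. Then $\ker A$ is spanned over $\QQ$ by integer vectors whose entries have modulus at most $2 \cdot 9^k$.
\end{lemma}

\begin{proof}
Take a vector space with two basis vectors $e_i^+$ and $e_i^-$ for each row. Let $\iota$ be the involution exchanging them, and let $\pi(e_i^\pm) = \pm e_i$. Then $\pi \iota = -\pi$, and $\iota$ fixes $\ker \pi$ pointwise. Each column $A_j$ equals $\pi(B_j)$, where $B_j$ has one of the forms
\[ 0, \qquad x, \qquad x - y, \qquad x + y + z \]
for basis vectors $x,y,z$, and the last form occurs at most $k$ times. Let $B$ be the matrix with columns $B_j$ and $\iota B_j$.

A matrix whose columns have the first three forms has all its minors in $\{0, \pm 1\}$. Expanding linearly in the remaining columns, of which there are at most $2k$, shows that every minor of $B$ has modulus at most $9^k$. By Cramer's rule, $\ker B$ is spanned by integer vectors with entries of modulus at most $9^k$.

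The map $(u,v) \mapsto u - v$ sends $\ker B$ into $\ker A$. It is surjective over $\QQ$. Indeed, if $Au = 0$, then $\sum u_j B_j$ lies in $\ker \pi$ and so is fixed by $\iota$. This says that $(u,-u) \in \ker B$.
\end{proof}

\section{Metrics of bounded geometry}\label{Sec:Metrics}

Say that a Riemannian metric is \emph{$\kappa$-bounded} if its sectional curvatures have modulus at most $\kappa$ and its unit balls have volume at least $1/\kappa$. On a closed manifold, this gives a lower bound on the injectivity radius \cite{CGT}. The Delaunay triangulations of \cite{BDG} then give the following.

\begin{theorem}\label{Thm:Triangulate}
If the closed $n$-manifold $M$ has a $\kappa$-bounded metric of volume $v$, then $\Delta(M) \leq C(n,\kappa)\, v$.
\end{theorem}

The next result is due to Lubotzky, Mozes and Raghunathan \cite{LMR}. An elementary proof was given by Riley \cite{Riley}.

\begin{theorem}\label{Thm:LMR}
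Let $k \geq 3$. A matrix in $\mathrm{SL}(k,\ZZ)$ with entries of modulus at most $H$ is a product of at most $C(k)(1 + \log H)$ elementary matrices $I \pm E_{ij}$.
\end{theorem}

Flat metrics on tori will always be translation-invariant. A flat metric is \emph{cubical} for a basis of the lattice if that basis is orthogonal and all its vectors have length $\mu$.

\begin{proposition}\label{Prop:Neck}
Let $q$ and $q'$ be flat metrics on $T^{n-1}$ of systole $\mu$, which are $\lambda$-bilipschitz to each other. Then $T^{n-1} \times [0,1]$ has a $C$-bounded metric that is a product near the boundary, induces $q$ and $q'$ there, and has volume at most
\[ C \bigl( \vol(q) + \vol(q') + \log \lambda \bigr). \]
\end{proposition}

\begin{proof}
It suffices to find a sequence of flat metrics from $q$ to $q'$, all of systole at least $\mu$, with consecutive terms $C$-bilipschitz and with total volume as claimed. For then we can join consecutive terms $q_j$ and $q_{j+1}$ by the metric
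\[ dt^2 + (1 - s(t)) q_j + s(t) q_{j+1}, \qquad 0 \leq t \leq 1, \]
where $s$ is a fixed smooth step function. This is $C$-bounded and has volume at most $C \vol(q_j)$.

Take a reduced basis for $q$, with lengths $a_i \geq \mu$. For $j = 0, 1, \dots$, consider the metric in which this basis is orthogonal with lengths $\max\{\mu, 2^{-j} a_i\}$. Stop on reaching the cubical metric. The $j$th term has volume at most $C 2^{-j} \vol(q)$, so the total is at most $C \vol(q)$. Since $a_i \leq C \vol(q)$, the cubical metric is $C \vol(q)$-bilipschitz to $q$. Do the same for $q'$.

The two reduced bases therefore differ by a matrix with entries of modulus at most $C \lambda \vol(q) \vol(q')$. After changing the sign of a basis vector, it lies in $\mathrm{SL}(n-1,\ZZ)$. Write it as in Theorem~\ref{Thm:LMR}. The partial products give a sequence of bases, and their cubical metrics complete the sequence. As $\vol(q), \vol(q') \geq c$, the total volume is as claimed.
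\end{proof}

\begin{corollary}\label{Cor:Solid}
Let $q$ be a flat metric on $T^{n-1}$ of systole $\mu$, and let $r$ be a slope with $|r| \geq L$. Then the solid torus with meridian $r$ has a $C$-bounded metric that is a product near the boundary, induces $q$ there, and has volume at most $C(\vol(q) + \log|r|)$.
\end{corollary}

\begin{proof}
In a reduced basis for $q$, the entries of $r$ have modulus at most $C|r|$. By Lemma~\ref{Lem:Small}(2), there is an integral covector $\psi$ with $\psi(r) = 1$, and a basis of $\ker \psi$, all with entries of modulus at most $|r|^C$. Together with $r$, this gives a basis of the lattice. Its cubical metric $q'$ is $C \vol(q) |r|^C$-bilipschitz to $q$, and it bounds one fixed Riemannian solid torus with meridian $r$. Join $q'$ to $q$ using Proposition~\ref{Prop:Neck}.
\end{proof}

\section{A negatively curved space}\label{Sec:Cone}

In this section and the next two, $M$ is an assembly, $G = \pi_1(M)$, and $\wt M$ is the universal cover.

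A \emph{chamber} is a component of the preimage in $\wt M$ of a piece $\Nbar \times T^d$. It has the form $X \times \RR^d$, where $X$ covers $\Nbar$. We call $X$ its \emph{base}. A \emph{connector} is a component of the preimage of a neck or a solid torus. By Lemma~\ref{Lem:Aspherical}, a connector is a copy of $\RR^{n-1} \times [0,1]$ or $D^2 \times \RR^{n-2}$, on which its stabiliser acts by translations. Accordingly, each boundary component $E$ of a base is either a Euclidean space or a flat cylinder $\RR^{n-1}/\langle r \rangle$ with $|r| \geq L$.

The \emph{cone} on $E$ is $[0,\rho] \times E$ with the metric
\[ dt^2 + \bigl( b(t)/b(\rho) \bigr)^2 g_E, \]
in which $\{0\} \times E$ is a single point, the \emph{apex}. For $\rho \leq t \leq \rho + 1$, the same formula gives the hyperbolic metric on the collar of $E$. Let $Z_X$ be the base $X$ with a cone attached to each boundary component. Whenever two chambers are joined by a connector, identify the apexes of the two corresponding cones. Let $Z$ be the resulting length space. The group $G$ acts on it by isometries, and its apexes correspond bijectively to the connectors. Away from the apexes, $Z$ is a disjoint union of Riemannian manifolds.

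\begin{proposition}\label{Prop:CAT}
The space $Z$ is $\CAT(-1/4)$. Distinct apexes are more than $2(R + \rho + 1)$ apart.
\end{proposition}

\begin{proof}
We use a case of the warped product theorem of Alexander and Bishop \cite{AlexanderBishop}: if $F$ is a complete $\CAT(1)$ space, $b(0) = 0$, $b'(0) = 1$ and $b'' \geq b/4$, then $[0,\infty) \times_b F$ is $\CAT(-1/4)$. Take $F$ to be $E$ scaled by $1/b(\rho)$. This is a Euclidean space or a flat cylinder of circumference at least $2\pi$, so it is $\CAT(1)$. Hence the complete space $Z_X$ is locally $\CAT(-1/4)$.

The universal cover of a block is a single chamber together with the adjacent lifts of solid tori. To pass from it to $Z_X$, we collapse the factor $\RR^d$, replace these contractible lifts by cones, and attach cones along the remaining boundary components, which are contractible. None of these steps changes the homotopy type. So $Z_X$ is simply connected, and it is $\CAT(-1/4)$ by the Cartan--Hadamard theorem \cite[II.4.1]{BH}.

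The spaces $Z_X$ are joined at single points, in the pattern of the Bass--Serre tree for the splitting of $M$ along its necks. So $Z$ is $\CAT(-1/4)$ as well. A path between distinct apexes crosses two cones and joins two boundary components of a base, which gives the last claim.
\end{proof}

\begin{definition}\label{Def:Region}
A \emph{region} is a subset $U$ of $\wt M$ of one of two kinds. Each has a \emph{shadow} in $Z$.
\begin{enumerate}
\item A \emph{small} region is a connector together with its adjacent lifted collars. Its shadow is the closed ball of radius $\rho + 1$ about the corresponding apex.
\item A \emph{large} region is a chamber $X \times \RR^d$ together with the small regions of all adjacent connectors. Its shadow is the union of $Z_X$ and the shadows of these small regions.
\end{enumerate}
\end{definition}

Regions are contractible. Shadows are convex: balls are convex, and any ball that sticks out of $Z_X$ does so at a cut point of $Z$. If $H$ is the stabiliser of $U$ in $G$, then $U/H$ is a compact manifold, namely a neck, a solid torus or a block, thickened at its boundary.

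\begin{lemma}\label{Lem:ThreeSides}
For any geodesic triangle in $Z$, at most three regions have a shadow that meets all three sides.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Centre}, such a shadow comes within distance $R$ of the centre $o$. By Proposition~\ref{Prop:CAT}, at most one apex lies within distance $R + \rho + 1$ of $o$. If none does, the only possible region is the large one whose $Z_X$ contains $o$. If one does, the only possibilities are the small region of that apex and the at most two large regions containing it.
\end{proof}

\section{Straightening}\label{Sec:Straight}

Let $K$ be a finite connected simplicial complex of dimension at most $n$, with an isomorphism $\pi_1(K) \cong G$. Let $\tau$ be its number of triangles.

Let $\varphi$ be a Lipschitz map from a $k$-simplex to $Z$. For almost every $x$, there is a positive semidefinite quadratic form $g_x$ with
\[ d(\varphi(x+y), \varphi(x)) = g_x(y)^{1/2} + o(|y|). \]
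Where $\varphi(x)$ is not an apex, this is Rademacher's theorem. On the preimage of an apex $v$, the Lipschitz function $d(v,\varphi(\cdot))$ attains its minimum, so $g_x = 0$ almost everywhere there. The \emph{volume} of $\varphi$ is $\int (\det g_x)^{1/2}\,dx$.

\begin{proposition}\label{Prop:Straight}
There is an equivariant map $F \colon \wt K \to Z$, Lipschitz on each simplex, such that edges map to geodesics, triangles have area at most $4\pi$, and simplices of higher dimension have volume at most $C$.
\end{proposition}

\begin{proof}
Since $G$ acts freely on the simplices of $\wt K$, we may define $F$ on one simplex in each orbit, in order of dimension. Map the vertices arbitrarily, and the edges to geodesics. By Reshetnyak's majorisation theorem \cite{Reshetnyak}, a geodesic triangle in $Z$ bounds a 1-Lipschitz image of its comparison triangle in the plane of curvature $-1/4$. This has area at most $4\pi$.

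Now suppose that $\varphi$ is the map already defined on the boundary of a $(k+1)$-simplex, where $k \geq 2$. Extend it by geodesic coning from a point $o$. The extension is Lipschitz, by convexity of the metric. Put $D(x) = d(o,\varphi(x))$. For $0 < s < D(x)$, let $\psi(x,s)$ be the point at distance $s$ from $o$ on the geodesic to $\varphi(x)$. The derivative of $\psi$ in $s$ has length $1$. By the $\CAT(-1/4)$ inequality, its derivative in $x$ is bounded by
\[ \frac{\sinh(s/2)}{\sinh(D(x)/2)} \, g_x^{1/2} \leq e^{-(D(x)-s)/2} g_x^{1/2}. \]
So its Jacobian is at most $e^{-k(D(x)-s)/2} (\det g_x)^{1/2}$. Integrating in $s$, the cone has volume at most $2/k$ times that of $\varphi$. The result follows by induction.
\end{proof}

We next lift $F$ back to the manifold.

\begin{lemma}\label{Lem:Lift}
There is a map $f \colon K \to M$, Lipschitz on each simplex and inducing the given isomorphism, whose lift $\tilde f$ has the following properties.
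\begin{enumerate}
\item If $F(x)$ lies in a base, then $\tilde f(x)$ lies in its chamber and projects to $F(x)$.
\item If $F(x)$ lies in a cone, then $\tilde f(x)$ lies in the corresponding connector.
\end{enumerate}
In particular, $\tilde f(x)$ lies in a region exactly when $F(x)$ lies in its shadow.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the preimages under $F$ of the bases and of the closed cones. These are closed $G$-invariant sets covering $\wt K$. On $A$, we only need to choose the $\RR^d$ coordinate equivariantly. This amounts to a section of an affine bundle over $A/G$, and a Lipschitz partition of unity provides one.

On $A'$, we need a section of a bundle over $A'/G$ whose fibres are connectors, and it is already given on $(A \cap A')/G$. Connectors are closed convex sets in Euclidean space, and the structure group acts on them by translations. The section has Lipschitz extensions locally: extend each coordinate, and then project to the convex set. Patch these with a Lipschitz partition of unity. The resulting map is continuous, and is Lipschitz on each of two closed sets covering any given simplex. So it is Lipschitz on that simplex.
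\end{proof}

For a boundary torus $Y$ of a piece $\Nbar \times T^d$, consider the part of the 2-skeleton of $K$ that $f$ sends to the open collar of $Y$. Let $a(Y)$ be the area, with multiplicity, of its projection to $\Nbar$. The collars are disjoint, so Proposition~\ref{Prop:Straight} gives
\begin{equation}\label{Eqn:Area}
\sum_Y a(Y) \leq 4\pi\tau.
\end{equation}

\section{Small relative cycles}\label{Sec:Cycles}

We keep the notation of the previous section. Our goal is the following estimate.

\begin{theorem}\label{Thm:Lower}
Let $M$ be an assembly, and let $K$ be a finite connected simplicial complex with $\tau$ triangles and with $\pi_1(K) \cong \pi_1(M)$. Then
\[ \sum_T \bigl( 1 + \log^+ h(T) \bigr) + \sum_r \log |r| \leq C\tau, \]
where $T$ runs over the necks and $r$ over the filling slopes. If there are no solid tori, and each piece has at most $s$ boundary components, then also
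\[ \sum_V \log^+ h(V) \leq C s \tau. \]
\end{theorem}

For this we may replace $K$ by its 2-skeleton, so Section~\ref{Sec:Straight} applies.

Let $U$ be a region with stabiliser $H$. Write $M_H = \wt M/H$, $K_H = \wt K/H$ and $U_H = U/H$. The map $f$ lifts to a proper map $f_H \colon K_H \to M_H$. Let $\calE$ and $\calS$ be the finite sets of edges and of triangles of $K_H$ whose images meet $U_H$. Let $k(U)$ be the number of triangles with all three sides in $\calE$. Let $a(U)$ be the sum of $a(Y)$ over the copies of collars in $U_H$.

\begin{lemma}\label{Lem:Sums}
Summing over one region from each $G$-orbit,
\[ \sum_U k(U) \leq 3\tau \qquad \text{and} \qquad \sum_U a(U) \leq 12\pi\tau. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Lift}, the first sum counts the $G$-orbits of pairs $(\sigma,U)$, where $\sigma$ is a triangle of $\wt K$ and the shadow of $U$ meets all three sides of $F(\sigma)$. Apply Lemma~\ref{Lem:ThreeSides}. In the second sum, each collar is counted once among the small regions and at most twice among the large ones. Apply \eqref{Eqn:Area}.
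\end{proof}

Let $A \colon \QQ^{\calS} \to \QQ^{\calE}$ be the simplicial boundary map, with the edges outside $\calE$ ignored. If $z \in \ker A$, then $f_H(\partial z)$ misses $U_H$. So $z$ defines a class
\[ [z] \in H_2(M_H, M_H - \operatorname{int} U_H) = H_2(U_H, \partial U_H), \]
which is integral if $z$ is.

\begin{lemma}\label{Lem:Span}
The space $H_2(U_H, \partial U_H;\QQ)$ is spanned by classes $[z]$ of integer chains $z \in \ker A$ whose coefficients have modulus at most $2 \cdot 9^{k(U)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Kernel}, it is enough to show that $z \mapsto [z]$ is surjective on $\ker A$. Consider the maps, with rational coefficients,
\[ H^2(M_H, M_H - \operatorname{int} U_H) \longrightarrow H^2_c(M_H) \xrightarrow{\ f_H^*\ } H^2_c(K_H). \]
The inclusion of $U_H$ into $M_H$ is a homotopy equivalence, since $U$ and $\wt M$ are contractible. So the first map is an isomorphism, by Poincar\'e--Lefschetz duality with orientation coefficients. The second map is $f^*$ on cohomology with local coefficients $\QQ[G/H]$. It is injective, because $f$ is an isomorphism on $\pi_1$ and $\pi_2(M) = 0$.

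Let $\omega$ be a singular cocycle representing a class in the first group that vanishes on every $[z]$. Its pullback is a simplicial cochain supported on $\calS$ that vanishes on $\ker A$. So on $\calS$ the pullback equals $\delta\beta$, for some cochain $\beta$ supported on $\calE$. A triangle outside $\calS$ has no side in $\calE$, so this equality holds on all of $K_H$. Thus the class of $\omega$ dies in $H^2_c(K_H)$, and hence is zero.
\end{proof}

Let $Y \times [0,1]$ be a copy of a collar in $U_H$. By excision, $[z]$ determines an element $w_Y(z)$ of $H_2(Y \times [0,1], Y \times \{0,1\}) \cong H_1(Y)$. It is the intersection of $[z]$ with a level torus.

\begin{lemma}\label{Lem:Length}
For $z$ as in Lemma~\ref{Lem:Span}, we have $|w_Y(z)|_Y \leq 4 \cdot 9^{k(U)} a(Y)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a constant 1-form of unit length on the boundary torus of $\Nbar$ to which $Y$ projects. Let $t \in [0,1]$ be the distance from that torus. Choose a smooth function $\beta(t)$ with integral $1$, supported in $(0,1)$ and with values in $[0,2]$. The closed form $\Omega = \beta(t)\,dt \wedge \eta$ has norm at most $2$ on $\Nbar$, because the level tori expand as $t$ increases. Pull it back to our copy of the collar, and extend it by zero to $M_H$.

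The preimage of this copy in $K_H$ projects homeomorphically to the preimage of the collar in $K$. Therefore
\[ |\eta(w_Y(z))| = \Bigl| \int_z f_H^* \Omega \Bigr| \leq 2 \cdot 9^{k(U)} \sum_{\sigma \in \calS} \Bigl| \int_\sigma f_H^* \Omega \Bigr| \leq 4 \cdot 9^{k(U)} a(Y). \]
Now maximise over $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Put $B(U) = 4 \cdot 9^{k(U)} a(U)$ and $x(U) = k(U) + a(U)$. Then
\[ \log^+ B(U) \leq C(1 + x(U)), \qquad \sum_U x(U) \leq C\tau, \]
the second by Lemma~\ref{Lem:Sums}. We apply Lemmas~\ref{Lem:Span} and~\ref{Lem:Length} to each kind of region.

\smallskip
\emph{Case 1.} $U$ is the small region of a solid torus with slope $r$.

The group $H_2(U_H,\partial U_H;\ZZ)$ is generated by a meridian disc. So some $w_Y(z)$ is a non-zero integer multiple of $r$. Hence $|r| \leq B(U)$.

\smallskip
\emph{Case 2.} $U$ is the small region of a neck $T \times [0,1]$ joining $Y$ to $Y'$.

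Here $H_2(U_H,\partial U_H) \cong H_1(T)$. Up to sign, both $w_Y(z)$ and $w_{Y'}(z)$ are the image of $[z]$ under this isomorphism. So $H_1(T;\ZZ)$ contains $n-1$ independent vectors with $\|w\|_T \leq B(U)$. Hence $\mu \leq B(U)$ and $h(T) \leq B(U)^{n-1}$.

\smallskip
In both cases $B(U) \geq \mu$, so either $k(U) \geq 1$ or $a(U) \geq \mu/4$. Thus $x(U) \geq c$ for every small region. Summing over the small regions proves the first inequality of the theorem.

\smallskip
\emph{Case 3.} There are no solid tori, and $U$ is the large region of a piece $V$.

Now $U_H$ is $V$ with a neck and a collar attached to each boundary component. Identify $H_1(\partial U_H)$ with $H_1(\partial V)$. By the exact sequence of the pair, the classes $\partial[z]$ lie in $K_V$ and span $K_V \otimes \QQ$. The component of $\partial[z]$ at a boundary torus equals, up to sign, the class $w_Y(z)$ for the collar on either side of the adjacent neck. Adding the bounds of Lemma~\ref{Lem:Length} over all these collars shows that $\partial[z]$ has norm at most $B(U)$. As $K_V$ has rank at most $(n-1)s$, we get
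\[ \log^+ h(V) \leq (n-1)s \log^+ B(U) \leq Cs(1 + x(U)). \]
The number of pieces is at most twice the number of necks, and so is at most $C\tau$. Summing over the large regions proves the second inequality.
\end{proof}

\section{Gluings and fillings of hyperbolic manifolds}\label{Sec:Hyperbolic}

\begin{named}{Theorem~\ref{Thm:Hyperbolic}}
Let $M$ be obtained from $N$ by gluings $\phi_i$ and fillings $r_j$, as in the introduction. Then $\Delta(M)$ lies between $c(n)$ and $C(n,\epsilon)$ times
\[ \vol(N) + \sum_i \log \lambda(\phi_i) + \sum_j \log |r_j|. \]
\end{named}

\begin{proof}
We begin with the upper bound. An essential loop in $\Nbar$ has length at least $\epsilon$ if it is loxodromic, and at least $2\sinh^{-1}(\mu/2)$ if it is parabolic. On each collar the metric is $dt^2 + e^{2t} q$. Replace $e^{t}$ by a fixed smooth positive function that equals $1$ near $t = 0$ and $e^t$ near $t = 1$. The new metric on $\Nbar$ is $C(n,\epsilon)$-bounded and is a product near the boundary.

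Extend it over the necks by Proposition~\ref{Prop:Neck}, and over the solid tori by Corollary~\ref{Cor:Solid}. By \eqref{Eqn:Volumes}, the boundary tori have total volume at most $\vol(N)$. So the volume of $M$ is at most $C$ times the displayed quantity. Now apply Theorem~\ref{Thm:Triangulate}.

For the lower bound, let $K$ be the second barycentric subdivision of a minimal triangulation of $M$. It is a simplicial complex with at most $C\Delta(M)$ simplices. The map $f \colon K \to M$ of Lemma~\ref{Lem:Lift} is a homotopy equivalence between closed manifolds, so it is surjective. Here every chamber equals its base, and over the interior of $\Nbar$ the lift $\tilde f$ agrees with $F$. By Proposition~\ref{Prop:Straight}, each $n$-simplex covers a subset of $\Nbar$ of volume at most $C$. With \eqref{Eqn:Volumes}, this gives $\vol(N) \leq C\Delta(M)$.

Theorem~\ref{Thm:Lower} bounds $\sum \log|r_j|$ and $\sum (1 + \log^+ h(T))$ by $C\Delta(M)$. It remains to check that $\lambda(\phi) \leq C h(T)$ when $\phi$ is the gluing map at $T$. Let $q$ and $q'$ be the flat metrics on $T$ coming from its two sides. The identity from $(T, q + q')$ to $(T,q)$ has all its singular values at most $1$. Their product is $\vol(q)/h(T) \geq c/h(T)$, so each is at least $c/h(T)$. The same holds for $q'$. Hence $q$ and $q'$ are $(h(T)/c)$-bilipschitz, as required.
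\end{proof}

\section{Graph manifolds}\label{Sec:Graph}

In this section, constants may depend on the list $\calP$. On each member $\Nbar \times T^d$ of $\calP$ we fix a \emph{model metric}. It is the product of a cubical metric on $T^d$ with the metric on $\Nbar$ constructed at the start of the last proof. Its boundary tori have systole $\mu$ and volume at most $C$.

The gluing matrices of $M$ may be large merely because the product structures on the pieces were badly chosen. The next lemma corrects this. For a piece $V$ of $M$, set
\[ H_V = 2 + h(V) + \sum_T h(T), \]
where $T$ runs over the gluing tori at the boundary components of $V$.

\begin{lemma}\label{Lem:Reframe}
There is a diffeomorphism of $V$, affine on the boundary, with the following property. On each boundary component, with gluing torus $T$, the pullback of the model metric is $H_V^C$-bilipschitz to $\| \cdot \|_T$.
\end{lemma}

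\begin{proof}
Call a quantity \emph{moderate} if it is at most $H_V^C$. By Lemma~\ref{Lem:Small}(1), we can identify $\Lambda = H_1(\partial V;\ZZ)$ with $\ZZ^a$, one boundary component at a time, with moderate bilipschitz constant. Then $K_V$ is a primitive sublattice of $\ZZ^a$ of moderate covolume. Its annihilator in $\operatorname{Hom}(\Lambda,\ZZ) = \ZZ^a$ has the same covolume.

Let $W$ be the image of $H^1(V;\ZZ)$ in $\operatorname{Hom}(\Lambda,\ZZ)$. It has finite index in this annihilator, and the index depends only on the member of $\calP$. So $W$ has a basis of moderate vectors.

View $J = H_1(T^d;\ZZ)$ as a subgroup of $H_1(Y;\ZZ)$, for one boundary torus $Y$ of $V$. It is the kernel of the projection onto the homology of a boundary torus of $\Nbar$. This projection does not increase norms, so its matrix is moderate. By Lemma~\ref{Lem:Small}(2), $J$ has a moderate basis.

In these bases, the restriction map $W \to \operatorname{Hom}(J,\ZZ)$ has a moderate matrix. It is surjective, because $V$ is a product. Applying Lemma~\ref{Lem:Small}(2) again, we find classes $\psi_1, \dots, \psi_d \in H^1(V;\ZZ)$ that restrict to a basis of $H^1(T^d;\ZZ)$ and whose restrictions to $\Lambda$ are moderate.

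These classes are represented by a map $V \to T^d$ of the form $(x,\theta) \mapsto u(x) + P\theta$, where $P \in \mathrm{GL}(d,\ZZ)$ and $u \colon \Nbar \to T^d$ is smooth. After a homotopy, $u$ is affine on each boundary torus and is independent of $t$ on each collar. Then
\[ (x,\theta) \mapsto (x, u(x) + P\theta) \]
is a diffeomorphism of $V$. The pullback of the model metric gives a class $w \in H_1(Y;\RR)$, for any boundary torus $Y$, the squared length
\[ |w|_Y^2 + \mu^2 \sum_i \psi_i(w)^2. \]
So the identity map from $\| \cdot \|_T$ to this metric has moderate singular values. Their product is at least $c/h(T)$, and hence their reciprocals are moderate too.
\end{proof}

\begin{named}{Theorem~\ref{Thm:Graph}}
Let $M$ be an irreducible graph manifold of dimension $n \geq 4$, built from $p$ copies of members of $\calP$. Then, up to a factor depending only on $\calP$, the complexity $\Delta(M)$ equals
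\[ Q(M) = p + \sum_T \log^+ h(T) + \sum_V \log^+ h(V). \]
\end{named}

\begin{proof}
For the upper bound, give each piece the metric of Lemma~\ref{Lem:Reframe}. It is isometric to one of the finitely many models. At a neck joining pieces $V$ and $V'$, the two flat boundary metrics are $(H_V H_{V'})^C$-bilipschitz. Proposition~\ref{Prop:Neck} gives this neck a $C$-bounded metric of volume at most $C(\log H_V + \log H_{V'})$. Each piece meets at most $C$ necks. So $M$ has a $C$-bounded metric of volume at most
\[ C \sum_V \log H_V \leq C\, Q(M). \]
By Theorem~\ref{Thm:Triangulate}, $\Delta(M) \leq C\,Q(M)$.

For the lower bound, note that $p$ is at most twice the number of necks. So Theorem~\ref{Thm:Lower} gives $Q(M) \leq C\, \ell(\pi_1 M)$. Subdividing a minimal triangulation twice gives $\ell(\pi_1 M) \leq C \Delta(M)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Group}]
The last proof shows that each of $\Delta(M)$, $Q(M)$ and $\ell(\pi_1 M)$ is at most a constant times the next, in cyclic order.
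\end{proof}

\end{document}
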